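# Efficient Treatment Effect Estimation under Graphon Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bernoulli experiments with anonymous interference on a graph drawn from a graphon of edge density $\rho_n$. Li and Wager estimated the indirect effect at rate $\sqrt{\rho_n}$, assuming a known finite rank and a polynomial window of densities above $n^{-1/2}$, and left optimality open. We give an estimator that attains this rate for square-integrable graphons of any rank, whenever $\rho_n\to0$ and $n\rho_n\to\infty$. It needs no tuning input and has a consistent variance estimator. Its limiting variance matches a local asymptotic minimax lower bound, including the constant. For $n^{-1/2}\ll\rho_n\ll1$ we also obtain the efficiency bound for the direct effect, and show that interference costs nothing to first order. Finally, on deterministic graphs without strong hubs, we characterize the minimax rate for the indirect effect by a nuclear norm.

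## 1 Introduction

When units interact through a network, treating one unit can change the outcomes of its neighbors. The average size of this spillover, the indirect effect, is hard to learn from a single experiment. Units with many neighbors all see nearly the same fraction of treated neighbors, and the small differences between them are correlated across the graph.

Li and Wager (2022) showed that a random graph model makes the problem tractable. Their PC balancing estimator projects out the leading eigenvectors of the adjacency matrix. Their Theorem 6 gives a central limit theorem at rate $\sqrt{\rho_n}$ under three conditions: the graphon has known finite rank, its eigenfunctions satisfy a Bernstein condition, and $n^{-1/2+\epsilon}\le\rho_n\le n^{-\epsilon}$. They asked whether this rate is optimal, and whether there is an efficiency theory for the direct effect. In this paper we remove the three conditions, reduce the variance to its minimum, and address both questions.

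### 1.1 Model and Estimands

Treatments $W_1,\dots,W_n$ are i.i.d. Bernoulli$(\pi)$, $0<\pi<1$, and independent of everything else. Let $A$ be the adjacency matrix of an undirected graph. Write $N_i$ for the degree of unit $i$ and $X_i$ for its fraction of treated neighbors, with $0/0=0$. We observe $A$, $W$ and $Y_i=f_i(W_i,X_i)$. The pairs $(U_i,f_i)$ are i.i.d. with law $\mathsf P$, and $U_i$ is uniform on $[0,1]$.

**Assumption 1 (Graphon).** Given all $(U_i,f_i)$, edges are independent with probabilities $P_{ij}=\min\{1,\rho\,G(U_i,U_j)\}$, where $\rho=\rho_n\le1$. The function $G\ge0$ is symmetric and square integrable, and $\int_0^1\min\{1,G(u,t)\}\,dt\ge c_0>0$ for all $u$.

**Assumption 2 (Smoothness).** Each $f_i(w,\cdot)$ and its first three derivatives are bounded by $B$.

**Assumption 3 (Sparsity).** $\rho\to0$ and $d:=n\rho\to\infty$.

Assumptions 1 and 2 are those of Li and Wager's Theorem 4 on the direct effect. Let $\Delta_j$ denote the change caused by switching $W_j$ from 0 to 1, and let $\mathbb E_W$ average over treatments only. The estimands are
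$$
\bar\tau_{\rm IND}=\frac1n\sum_i\tau_i,\quad \tau_i=\sum_{j\ne i}\mathbb E_W[\Delta_jY_i],\qquad \tau_{\rm IND}=\mathbb E[f_i'(W_i,\pi)],\qquad \tau_{\rm DIR}=\mathbb E[f_i(1,\pi)-f_i(0,\pi)].
$$
If $N_i\ge1$, then $\tau_i=\mathbb E_Wf_i'(W_i,(M+V)/N_i)$, averaged over independent $M\sim\mathrm{Bin}(N_i-1,\pi)$ and $V\sim\mathrm{Unif}[0,1]$. A Taylor expansion therefore gives
$$
|\tau_i-\mathbb E_Wf_i'(W_i,\pi)|\le CB/(N_i\vee1).\tag{1}
$$

The graph carries information about $U_i$ only through its *position* $\xi_i=(\psi_k(U_i))_k$, where the $\psi_k$ are the eigenfunctions of $G$ with nonzero eigenvalues. Indeed, $G(U_i,U_j)$ is almost surely a function of $(\xi_i,\xi_j)$. Put $g(u)=\int G(u,t)\,dt$ and $v=\pi(1-\pi)$, and define
$$
\mu_w(\xi)=\mathbb E[f(w,\pi)\mid\xi],\qquad \sigma_w^2(\xi)=\operatorname{Var}[f(w,\pi)\mid\xi],\qquad \sigma^2=\pi\sigma_1^2+(1-\pi)\sigma_0^2 .
$$
The efficiency bounds will be
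$$
V_{\rm IND}=\frac{\mathbb E[g\,\sigma^2]}{v},\qquad V_{\rm DIR}=\operatorname{Var}[\mu_1-\mu_0]+\frac{\mathbb E\sigma_1^2}{\pi}+\frac{\mathbb E\sigma_0^2}{1-\pi}.
$$
For local statements, let $\mathcal N_\delta$ be the set of laws of $(U,\tilde f)$ that satisfy Assumption 2 and can be coupled with $\mathsf P$, using the same $U$, so that $\Pr(\|\tilde f-f\|_{C^3}>\delta)\le\delta$.

### 1.2 Overview of Main Contributions

Section 2 constructs an estimator of $\bar\tau_{\rm IND}$ with asymptotic variance $\rho V_{\rm IND}$ under Assumptions 1–3 alone. Section 3 shows that this variance cannot be improved and that the ranges of $\rho$ in our theorem are sharp. Section 4 treats the direct effect, and Section 5 treats deterministic graphs.

The idea of correcting Horvitz–Thompson weights spectrally is due to Li and Wager. Lu, Li and Liu (2024) develop eigenvector adjustment with conservative inference on fixed graphs under an additive model, and Yu, Zhao and Liu (2026) add cross-fitting. Gao (2025) and Park and Yang (2026) use related constructions for endogenous networks and for global spillovers. For the direct effect, Fan, Leng and Wu (2025) find the best adjustment within a class of covariate adjustments, and Park and Wager (2026) extend the central limit theorem to convergent deterministic graphs. We are not aware of an earlier efficiency bound in the graphon model.

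Borusyak, Hull and Munro (2026) optimize designs and instruments against error covariances bounded in a Schatten norm. Theirs is the closest work to Section 5. The minimax theories of Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) also optimize over the design, whereas ours is fixed.

### 1.3 Notation

We write $Z_i=W_i-\pi$, $a_i$ for the $i$-th row of $A$, $\bar N$ for the average degree, and $q_k=\sum_iA_{ik}/N_i$. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_*$ is the nuclear norm, and $\|H\|_{\infty\to1}=\max_{\|y\|_\infty\le1}\|Hy\|_1$. Constants $c,C$ do not depend on $n$.

Let $\mathcal F=\sigma(A,\xi_1,\dots,\xi_n)$. Given $\mathcal F$, the pairs $(W_i,f_i)$ are independent, and $f_i$ has the law of $f$ given $\xi=\xi_i$. Proofs not given in the text are in the Appendix.

## 2 Estimating the Indirect Effect

### 2.1 A Class of Unbiased Estimators

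The Horvitz–Thompson estimator is $Y^\top AZ/(nv)$ (Hu, Li and Wager, 2022). Its variance is driven by the large eigenvalues of $A$. Under anonymous interference, $A$ can be replaced by any zero-diagonal matrix $\Gamma$ with $(\Gamma A)_{ii}=N_i$ without creating bias.

**Lemma 1.** *Fix a graph, and fix functions $f_i$ whose first three derivatives are bounded by $B$. Put $b_i=\max_w|f_i(w,\pi)|$. Let $\Gamma=\operatorname{diag}(\gamma)S$, where $S$ has zero diagonal and $(\Gamma A)_{ii}=c_iN_i$ with $0\le c_i\le1$. Suppose $\gamma_i=c_i=0$ at isolated units. Then $\mathbb E_W[Y^\top\Gamma Z]=v\sum_ic_i\tau_i$, and*
$$
\operatorname{Var}_W[Y^\top\Gamma Z]\le C_\pi\Big\{\|S\|^2\sum_{i:N_i\ge1}\gamma_i^2\Big(b_i^2+\frac{B^2}{N_i}\Big)+B^2\big(n+\|q\|^2\big)\Big\}.
$$

This suggests clipping the spectrum of $A$ at order $\sqrt d$ and then rescaling each row to restore unbiasedness. We only need to control the rescaling factors. No eigenvector has to be estimated consistently.

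### 2.2 The Spectral Clipping Estimator

**Procedure 1.** Let $L=\lceil\log(2+\min\{\bar N,n/\bar N\})\rceil$.

1. For $\ell=1,\dots,L$, put $t_\ell=\ell\sqrt{\bar N}$. Form $S_\ell$ by replacing each eigenvalue $\lambda$ of $A$ with $\operatorname{sign}(\lambda)\min\{|\lambda|,t_\ell\}$ and then setting the diagonal to zero.
2. For $N_i\ge1$, put $\gamma_{\ell i}=N_i/(S_\ell A)_{ii}$. Let $\mathcal I=\{i:N_i\ge1,\ \gamma_{1i}\le(n/\bar N)^{1/3}\}$. Row $i$ of $\Gamma_\ell$ is $\gamma_{\ell i}$ times row $i$ of $S_\ell$ if $i\in\mathcal I$, and is zero otherwise.
3. Partition the units into $L$ cells, with sizes differing by at most one, so as to minimize $\|(I-\Pi)A\|_{\infty\to1}$. Here $\Pi$ averages within cells. Let $\hat\mu_i(w)$ be the mean outcome of the units with treatment $w$ in the cell of $i$, or zero if there are none. Put $\hat r_i=Y_i-\hat\mu_i(W_i)$.
4. Write $\Gamma_\theta=\sum_\ell\theta_\ell\Gamma_\ell$. Let $\hat\theta$ minimize $\|\Gamma_\theta^\top\hat r\|^2$ over the probability simplex, and report
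$$
\hat\tau_{\rm IND}=\frac{\hat r^\top\Gamma_{\hat\theta}Z}{nv},\qquad \hat s^2=\frac{\|\Gamma_{\hat\theta}^\top\hat r\|^2}{n^2v}.
$$

Step 3 is a weak regularity partition (Frieze and Kannan, 1999), close to the least cut norm estimator of Borgs, Chayes, Cohn and Ganguly (2021).

**Theorem 1.** *Under Assumptions 1–3,*
$$
\frac{\hat\tau_{\rm IND}-\bar\tau_{\rm IND}}{\sqrt\rho}\Rightarrow\mathcal N(0,V_{\rm IND}),\qquad \frac{\hat s^2}{\rho}\to_pV_{\rm IND}.
$$
*If $\rho\gg n^{-2/3}$, then $\bar\tau_{\rm IND}$ may be replaced by $\tau_{\rm IND}$. The same limits hold along any sequence of laws $\mathsf P_n\in\mathcal N_{\delta_n}$ with $\delta_n\to0$.*

When $V_{\rm IND}>0$, the interval $\hat\tau_{\rm IND}\pm z_{\alpha/2}\hat s$ thus has asymptotically exact coverage, however slowly the degrees grow.

The variance also improves on PC balancing where both apply. Let $\bar\alpha=\mu_1-\mu_0$. Let $\bar\eta$ be the residual of $\pi\mu_1+(1-\pi)\mu_0$ after linear projection on the $\psi_k$. Conditioning on positions in Li and Wager's variance formula shows that it exceeds $V_{\rm IND}$ by
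$$
\tfrac12\mathbb E\big[G(U_1,U_2)\{\bar\alpha(\xi_1)+\bar\alpha(\xi_2)\}^2\big]+\mathbb E[g\bar\eta^2]/v .
$$
This gap is positive even for an Erdős–Rényi graph with a constant nonzero direct effect.

### 2.3 Proof of Theorem 1

Let $\gamma_i=\gamma_{1i}$ on $\mathcal I$ and $\gamma_i=0$ elsewhere. Since $A_{ii}=0$, the number $(S_\ell A)_{ii}$ is the $i$-th diagonal entry of the matrix function $\min\{\lambda^2,t_\ell|\lambda|\}$ of $A$. This function lies between $\min\{|\lambda|,t_\ell\}^2$ and $\lambda^2$, and it increases with $\ell$. Hence, for $i\in\mathcal I$,
$$
1\le\gamma_{\ell i}\le\gamma_i,\qquad\langle\Gamma_{\ell,i},a_i\rangle=N_i,\qquad\|\Gamma_{\ell,i}\|^2\le\gamma_{\ell i}N_i,\tag{2}
$$
where $\Gamma_{\ell,i}$ is the $i$-th row. Also $\|S_\ell\|\le2t_\ell$, so for every vector $y$,
$$
\|\Gamma_\ell^\top y\|^2\le4\ell^2\bar N\sum_i\gamma_i^2y_i^2.\tag{3}
$$

We use three facts about the graph, each under Assumptions 1 and 3.

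**Lemma 2.** *We have $\sum_i|N_i/d-g(U_i)|=o_p(n)$, $\sum_iN_i^2=O_p(nd^2)$ and $\|q\|^2=O_p(n)$. For each $k>0$, $\sum_i(N_i\vee1)^{-k}=O_p(nd^{-k})$. If $b_i(w)$ is $\mathcal F$-measurable with $\sum_{i,w}b_i(w)^2=O_p(n)$, then*
$$
\sum_{i:N_i\ge1}\Big\{b_i(W_i)\frac{(AZ)_i^2}{N_i}-v\,\mathbb E_Wb_i(W_i)\Big\}=o_p(n).\tag{4}
$$

**Lemma 3.**

*(a) Only $O_p(n\rho^{2/3})$ non-isolated units lie outside $\mathcal I$.*

*(b) $\sum_i\gamma_i^2=O_p(n)$ and $\sum_{\mathcal I}\gamma_i^2/N_i=O_p(n\rho^{1/3}+n/d)$.*

*(c) Uniformly in $\ell$, $\sum_{\mathcal I}(\gamma_{\ell i}-1)^2\le O_p(n)(\rho^{1/3}+\ell^{-2})$.*

*(d) If $y$ is a uniformly bounded random vector with $\|y\|_1=o_p(n)$, then $\sum_i\gamma_i^2y_i^2=o_p(n)$.*

**Lemma 4.** *For every bounded measurable $\varphi$, $\|(I-\Pi)(\varphi(\xi_i))_i\|_1=o_p(n)$.*

Put $\eta=\max\{\rho,1/d\}$. Then $L\to_p\infty$ and $L=O_p(\log(1/\eta))$. Call a quantity *small* if it is $O_p(L^C\eta^c)$ for some $C,c>0$. A small quantity times any power of $L$ is $o_p(1)$. Maxima over cells or over $\ell$ cost only a power of $L$, by Chebyshev's inequality given the graph.

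Below, $\mu_w$ and $\sigma_w^2$ are computed under the current law. Along $\mathsf P_n$ they converge in $L^1$ to their values under $\mathsf P$, so Lemma 4 still applies to $\mu_w$.

**Step 1: Linearization.** Identify $\mu_w$ with the vector $(\mu_w(\xi_i))_i$, and write $\hat r=r+R-e$, where
$$
r_i=f_i(W_i,\pi)-(\Pi\mu_{W_i})_i,\qquad R_i=Y_i-f_i(W_i,\pi),\qquad e_i=\hat\mu_i(W_i)-(\Pi\mu_{W_i})_i .
$$
With probability tending to one, every cell contains at least $cn/L$ units of each arm. The sum of $r_i$ over one arm of one cell has mean zero and variance $O(n)$ given $\mathcal F$. Also $\sum_i|R_i|=O_p(nd^{-1/2})$ by Lemma 2. Hence $\|e\|_\infty$ is small.

The vector $e$ is a combination, with small coefficients, of the $2L$ indicators of an arm within a cell. Each indicator is an outcome vector without interference. Lemmas 1–3 therefore show that $\max_\ell|e^\top\Gamma_\ell Z|/\sqrt{nd}$ is small.

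Next apply Lemma 1 to $R$, which has $b_i=0$ and the same $\tau_i$ as $Y$. With Lemma 3(b), it shows that $\max_\ell|R^\top\Gamma_\ell Z-v\sum_{\mathcal I}\tau_i|/\sqrt{nd}$ is small. By Lemma 3(a), the omitted $\tau_i$ sum to $O_p(n\rho^{2/3})=o_p(\sqrt{nd})$. Thus
$$
\frac{\hat\tau_{\rm IND}-\bar\tau_{\rm IND}}{\sqrt\rho}=\frac{T(\hat\theta)}{v}+o_p(1),\qquad T(\theta):=\frac{r^\top\Gamma_\theta Z}{\sqrt{nd}}.\tag{5}
$$

**Step 2: The criterion concentrates.** Define
$$
\hat J(\theta)=\frac{\|\Gamma_\theta^\top\hat r\|^2}{nd},\qquad J(\theta)=\frac{\mathbb E[\|\Gamma_\theta^\top r\|^2\mid\mathcal F]}{nd}.
$$
We claim that $\varepsilon_n=\sup|\hat J-J|$, taken over the simplex, is small.

By (3), Lemma 3(b) and $\mathbb E_WR_i^2\le B^2/N_i$, the quantity $\max_\ell\|\Gamma_\ell^\top(R-e)\|^2/(nd)$ is small. Also $\max_\ell\|\Gamma_\ell^\top r\|^2/(nd)=O_p(L^2)$. So we may replace $\hat r$ by $r$ in $\hat J$.

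Given $\mathcal F$, the $r_i$ are independent and bounded, with means $m_i$, say. For $H=\Gamma_\ell\Gamma_{\ell'}^\top$, it follows that
$$
\operatorname{Var}[r^\top Hr\mid\mathcal F]\le C\big(\|H\|_F^2+\|Hm\|^2+\|H^\top m\|^2\big)=O_p\big(L^2d\rho^{-2/3}\cdot L^2nd\big).
$$
Here we bounded one factor of $H$ in operator norm, using the definition of $\mathcal I$, and the other by (3). Division by $(nd)^2$ leaves at most $O_p(L^4/d)$, which proves the claim.

**Step 3: The best fixed weights match an oracle.** Write $r_i=m_i+\beta_iZ_i+\epsilon_i$, where $\epsilon_i=f_i(W_i,\pi)-\mu_{W_i}(\xi_i)$. The vectors $m$ and $\beta$ are bounded and $\mathcal F$-measurable. By Lemma 4, $\|m\|_1+\|\beta\|_1=o_p(n)$. We have
$$
nd\,J(\theta)=\|\Gamma_\theta^\top m\|^2+\sum_i\{v\beta_i^2+\sigma^2(\xi_i)\}\|\Gamma_{\theta,i}\|^2 .
$$
Define
$$
T_0=\frac1{\sqrt{nd}}\sum_{\mathcal I}\epsilon_i(AZ)_i,\qquad J_0=\frac1{nd}\sum_{\mathcal I}\sigma^2(\xi_i)N_i.
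$$

Given $\mathcal F$, the contributions of $m$, $\beta$ and $\epsilon$ to $r^\top\Gamma_\theta Z$ are orthogonal. Their second moments are, respectively, $v\|\Gamma_\theta^\top m\|^2$, at most $2v^2\sum_i\beta_i^2\|\Gamma_{\theta,i}\|^2$, and $v\sum_i\sigma^2(\xi_i)\|\Gamma_{\theta,i}\|^2$. On the simplex, (2) gives $\|\Gamma_{\theta,i}-a_i\|^2=\|\Gamma_{\theta,i}\|^2-N_i$ for $i\in\mathcal I$. Since $v\le1/4$, we obtain
$$
\begin{aligned}
\mathbb E[T(\theta)^2\mid\mathcal F]&\le J(\theta)&&\text{for all }\theta\in\mathbb R^L,\\
\mathbb E[(T(\theta)-T_0)^2\mid\mathcal F]&\le J(\theta)-J_0&&\text{on the simplex.}
\end{aligned}\tag{6}
$$

Fix $\ell$. By (2) and (3), at the $\ell$-th vertex of the simplex,
$$
J-J_0\le\frac{C}{nd}\Big\{\ell^2\bar N\sum_i\gamma_i^2(m_i^2+\beta_i^2)+\sum_{\mathcal I}(\gamma_{\ell i}-1)N_i\Big\}\le\ell^2o_p(1)+O_p(1)(\rho^{1/6}+\ell^{-1}).
$$
The last step uses Lemma 3(c,d), Lemma 2 and Cauchy–Schwarz. Let $\theta^*$ be an $\mathcal F$-measurable minimizer of $J$ over the simplex. Since $\ell$ is arbitrary and $L\to_p\infty$, we get $J(\theta^*)-J_0\to_p0$. By (6), $T(\theta^*)=T_0+o_p(1)$.

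**Step 4: Estimating the weights is harmless.** The function $J$ is a positive semidefinite quadratic form. First-order optimality of $\theta^*$ gives
$$
J(\hat\theta-\theta^*)\le J(\hat\theta)-J(\theta^*)\le2\varepsilon_n .
$$
By (6), the linear form $T$ vanishes almost surely on the null space of $J$. Expanding in a $J$-orthonormal basis then gives $\sup_\theta T(\theta)^2/J(\theta)=O_p(L)$. Hence $T(\hat\theta)-T(\theta^*)=O_p(\sqrt{L\varepsilon_n})=o_p(1)$.

**Step 5: The limit.** Given $\mathcal F$ and $W$, the $\epsilon_i$ are independent, bounded and centered. Moreover $\sum_i(AZ)_i^4=O_p(nd^2)$, so $\max_i|(AZ)_i|=o_p(\sqrt{nd})$.

Lemma 2 and Lemma 3(a) give $J_0\to_p\mathbb E[g\sigma^2]$. By (4) with $b_i(w)=1_{\mathcal I}(i)\sigma_w^2(\xi_i)N_i/d$, the conditional variance of $T_0$ is $vJ_0+o_p(1)$. Lindeberg's theorem yields $T_0\Rightarrow\mathcal N(0,v^2V_{\rm IND})$, and (5) gives the central limit theorem.

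For the variance estimator, $v\hat s^2/\rho=\hat J(\hat\theta)=J_0+o_p(1)$. Finally, (1) and Lemma 2 give $\bar\tau_{\rm IND}-\tau_{\rm IND}=O_p(n^{-1/2}+1/d)$. This is $o_p(\sqrt\rho)$ when $\rho\gg n^{-2/3}$. ∎

## 3 Lower Bounds

Let $\mathcal L\ge0$ be a bounded, continuous, even loss that is nondecreasing on $[0,\infty)$.

**Theorem 2.** *Under Assumptions 1–3, for every $\delta>0$ and every sequence of estimators $T_n$,*
$$
\liminf_{n\to\infty}\ \sup_{\mathcal N_\delta}\ \mathbb E\,\mathcal L\Big(\frac{T_n-\bar\tau_{\rm IND}}{\sqrt\rho}\Big)\ge\mathbb E\,\mathcal L\big(\mathcal N(0,V_{\rm IND})\big).
$$
*This holds even if $T_n$ may use $G$, $\rho$ and the positions $\xi_i$.*

By the last sentence of Theorem 1, $\hat\tau_{\rm IND}$ attains this bound as $\delta\to0$. The remaining restrictions on $\rho$ are also necessary.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold, and fix $\delta>0$.*

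*(a) If $\rho=1$, no estimator of $\tau_{\rm IND}$ or $\bar\tau_{\rm IND}$ is consistent at every law in $\mathcal N_\delta$.*

*(b) For any $\rho$, every estimator of $\tau_{\rm IND}$ errs by at least $cn^{-1/3}$, with probability at least $1/4$, at some law in $\mathcal N_\delta$.*

Part (b) rules out the rate $\sqrt\rho$ for the population estimand when $\rho\ll n^{-2/3}$.

## 4 Estimating the Direct Effect

Li and Wager show that interference adds a term to the variance of the Hájek estimator. This term comes from $n^{-1}\sum_i\phi_i(X_i-\pi)$, where $\phi_i=f_i'(1,\pi)-f_i'(0,\pi)$. Adjusting for pre-treatment covariates does not remove it (Fan, Leng and Wu, 2025). The weights of Section 2 let us estimate and subtract it. For $i$ in cell $\mathcal C$, define
$$
\hat\phi_i=\frac1{|\mathcal C|v^2}\sum_{j\in\mathcal C}Z_jY_j(\Gamma_1Z)_j,\qquad\hat\tau_{\rm DIR}=\frac1n\sum_i\big\{\hat\mu_i(1)-\hat\mu_i(0)-\hat\phi_i(X_i-\pi)\big\}.
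$$

**Theorem 3.** *Under Assumptions 1 and 2, with $n^{-1/2}\ll\rho\ll1$,*
$$
\sqrt n(\hat\tau_{\rm DIR}-\tau_{\rm DIR})\Rightarrow\mathcal N(0,V_{\rm DIR}).
$$
*Enlarge $\mathcal N_\delta$ by also letting the density of $U$ vary within $\delta$ of 1. Then the bound of Theorem 2 holds for $\sqrt n(T_n-\tau_{\rm DIR})$, with $V_{\rm DIR}$ in place of $V_{\rm IND}$.*

Changing the density of $U$ amounts to reparametrizing the unknown graphon. The variance $V_{\rm DIR}$ is Hahn's (1998) bound for an experiment with no interference in which $\xi_i$ is an observed covariate.

## 5 Deterministic Graphs

Now fix a graph without isolated vertices, and let only $W$ be random. Let $\mathcal B$ consist of all $(f_1,\dots,f_n)$ whose first three derivatives are bounded by $B$ and which satisfy $\sum_i\max_wf_i(w,\pi)^2\le nB^2$. With $H_{ij}=A_{ij}/N_i$, define
$$
\mathcal R(A)=\max\Big\{\frac1n\sum_iu_i:\ u\in[0,1]^n,\ \|\operatorname{diag}(u)H\|_*\le\sqrt n\Big\}.
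$$

**Theorem 4.** *With constants depending only on $\pi$,*
$$
cB\,\mathcal R(A)\le\inf_T\sup_{\mathcal B}\big\{\mathbb E_W(T-\bar\tau_{\rm IND})^2\big\}^{1/2}\le CB\big\{\mathcal R(A)+\|q\|/n\big\}.
$$

Since $\|H\|_*\le\sqrt n\|H\|_F\le n$, we always have $\mathcal R(A)\ge n^{-1/2}$. The two bounds therefore match whenever $\|q\|^2=O(n)$, which includes every regular graph.

On a vertex-transitive graph of degree $N$, averaging $u$ over automorphisms gives $\mathcal R(A)=\min\{1,N\sqrt n/\|A\|_*\}$. For disjoint cliques this is of order $\min\{1,N/\sqrt n\}$. Edge density alone therefore does not guarantee the rate $\sqrt{N/n}$.

## 6 Discussion

Theorems 1 and 2 determine the optimal rate and constant for $\bar\tau_{\rm IND}$ throughout the sparse graphon model. Some neighboring questions remain open. We have not determined the exact rate for $\tau_{\rm IND}$ when $\rho\ll n^{-2/3}$, efficiency for the direct effect outside the range of Theorem 3, or the role of hubs in Theorem 4.

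We also make no claim that Step 3 of Procedure 1 runs in polynomial time. The proof uses only that $\|(I-\Pi)A\|_{\infty\to1}=o_p(nd)$, so an approximate minimizer suffices. The partition matters only for the constant. By Lemmas 1–3, the estimator $Y^\top\Gamma_1Z/(nv)$ already has error $O_p(\sqrt\rho)$, and it requires one eigendecomposition.

## Appendix: Proofs

### A.1 Proof of Lemma 1

Isolated units contribute nothing, so we ignore their rows. We use the orthonormal Fourier–Walsh basis $\chi_T=\prod_{j\in T}Z_j/\sqrt v$. It satisfies $\chi_j^2=1+\beta\chi_j$, where $\beta=(1-2\pi)/\sqrt v$.

Write $Y=\sum_Ty_T\chi_T$ with $y_T\in\mathbb R^n$, and put $\partial_j=\sqrt v\Delta_j$. For distinct indices,
$$
\mathbb E_W(\partial_{j_1}\cdots\partial_{j_k}Y_i)^2=\sum_{T\ni j_1,\dots,j_k}y_{T,i}^2 .
$$
If the indices are $k\in\{1,2,3\}$ neighbors of $i$, this is at most $B^2N_i^{-2k}$. The same bound holds after also applying $\partial_i$. Moreover, both $Y_i$ and $\partial_iY_i$ have $L^2$ norm at most $b_i+BN_i^{-1/2}$. Hence
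$$
\sum_T(1+|T|)y_{T,i}^2\le C(b_i^2+B^2/N_i).\tag{7}
$$

Let $u_T=\Gamma^\top y_T$. The coefficient of $\chi_T$ in $Y^\top\Gamma Z/\sqrt v$ is
$$
\sum_{j\in T}u_{T\setminus j,\,j}+\beta\sum_{j\in T}u_{T,j}+\sum_{j\notin T}u_{T\cup j,\,j}.\tag{8}
$$
By Cauchy–Schwarz, the squares of the first two terms sum over $T$ to at most $C\sum_T(1+|T|)\|u_T\|^2$. By (7), this is within the claimed bound.

For the third term, anonymity implies that $y_{T\cup j,i}$ is the same for all neighbors $j\notin T$ of $i$. Call this value $z_{T,i}$, and set it to zero if there is no such neighbor. If $z_{T,i}\ne0$, then $T$ contains only $i$ and neighbors of $i$. Since $\Gamma_{ii}=0$, the third term of (8) equals
$$
\sum_ic_iN_iz_{T,i}-\sum_{j\in T}(\Gamma^\top z_T)_j.\tag{9}
$$
Taking $T=\emptyset$ gives the formula for the mean.

It remains to bound $z_{T,i}$. Fix $i$, and let $m(T)$ count the neighbors of $i$ in $T$. On its support, $z_{T,i}$ depends only on $m(T)\le N_i-1$ and on whether $i\in T$.

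Let $j$ and $k$ be distinct neighbors of $i$. Among such sets $T\ni k$ with $m(T)=m$, the fraction that omit $j$ is $(N_i-m)/(N_i-1)\ge1/m$. So
$$
\sum_{T\ni k}z_{T,i}^2\le\sum_{T\ni k,\ T\not\ni j}m(T)\,y_{T\cup j,i}^2=\mathbb E_W(\partial_j\partial_kY_i)^2+\sum_{l\ne j,k}A_{il}\,\mathbb E_W(\partial_j\partial_k\partial_lY_i)^2\le\frac{2B^2}{N_i^4}.
$$
If $k$ is the only neighbor, the left side is zero. For $k=i$, the fraction is $(N_i-m)/N_i\ge1/(m+1)$, and the same argument gives $\sum_{T\ni i}z_{T,i}^2\le2B^2/N_i^2$. Together these imply $\sum_T|T|z_{T,i}^2\le4B^2/N_i^2$.

The squares of the second term in (9) therefore sum to at most $4B^2\|S\|^2\sum_i\gamma_i^2/N_i^2$. For the first term, Minkowski's inequality gives
$$
\sum_{T\ne\emptyset}\Big(\sum_ic_iN_iz_{T,i}\Big)^2\le\sum_k\Big\{\sum_iN_i\Big(\sum_{T\ni k}z_{T,i}^2\Big)^{1/2}\Big\}^2\le2B^2\sum_k(1+q_k)^2.\qquad∎
$$

### A.2 Proof of Lemma 2

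Set $P_{ii}=0$ and $d_i=\sum_jP_{ij}$. Hoeffding's inequality and the law of large numbers for U-statistics show that, with probability tending to one,
$$
\min_id_i\ge c_0d/2,\qquad\|P\|_F^2\le Cd^2,\qquad\text{and hence}\quad\sum_id_i^2\le Cnd^2.\tag{10}
$$
Write $\mathbb E_U$ for expectation given the $U_i$, on this event. Note also that $(d_i/d)^2\le n^{-1}\sum_{j\ne i}G(U_i,U_j)^2$, so $(d_i/d)^2$ is uniformly integrable.

Chernoff's bound gives $\Pr_U(N_i<d_i/2)\le e^{-d_i/8}$. Hence $\mathbb E_U(N_i\vee1)^{-k}\le C_kd_i^{-k}$, and this remains true with one edge deleted. Consequently, for $i\ne j$,
$$
\mathbb E_U\frac{A_{ik}}{N_i}\le\frac{CP_{ik}}d,\qquad\mathbb E_U\frac{A_{ik}}{N_i^2}\le\frac{CP_{ik}}{d^2},\qquad\mathbb E_U\frac{A_{ik}A_{jk}}{N_iN_j}\le\frac{CP_{ik}P_{jk}}{d^2}.\tag{11}
$$
Thus $\mathbb E_Uq_k^2\le Cd_k^2/d^2$. The other degree statements follow from $\mathbb E_U(N_i-d_i)^2\le d_i$ and the convergence $d_i/d\to g(U_i)$ in $L^1$.

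For (4), truncate $b_i$ at level $K$. The discarded part has conditional mean absolute value $O_p(n)/K$. For the rest, $\Delta_k\{(AZ)_i^2/N_i\}$ has $L^2$ norm at most $CA_{ik}N_i^{-1/2}$. The Efron–Stein inequality bounds the conditional variance by
$$
CK^2\sum_k\Big(1+\sum_iA_{ik}N_i^{-1/2}\Big)^2\le CK^2\Big(n+\sum_kN_kq_k\Big)=K^2O_p(nd)=o_p(n^2).\qquad∎
$$

### A.3 Proof of Lemma 3

Work on the event (10), and consider only non-isolated $i$. We have $\lambda^2\le\min\{\lambda^2,t|\lambda|\}(1+|\lambda|/t)$. Cauchy–Schwarz in the eigenbasis of $A$ then gives, for every vector $x$,
$$
\langle a_i,x\rangle^2\le\frac{N_i}{\gamma_{\ell i}}\Big(\|x\|^2+\frac{\|x\|\,\|Ax\|}{t_\ell}\Big).\tag{12}
$$
Take $x=a_i-p_i$, where $p_i$ is the $i$-th row of $P$. Put $s_i=(\langle a_i,p_i\rangle+\|p_i\|^2)/N_i$. Then
$$
(1-s_i)N_i\le\langle a_i,x\rangle\le N_i,\qquad\|x\|^2\le(1+s_i)N_i .
$$
By (10) and (11), $\mathbb E_U\sum_is_i\le Cn\rho$. Call $i$ *bad* if $s_i>1/2$. There are $O_p(n\rho)$ bad units.

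Let $A^{(i)}$ be $A$ with row and column $i$ set to zero. Given the $U$'s, it is independent of $x$. For a set $J$ determined by the $U$'s, let $x_J$ be $x$ restricted to $J$, and put $Q_i(J)=\|A^{(i)}x_J\|^2$. Write $Q_i$ when $J$ contains all units. Since $x_i=0$, we have $\|Ax\|^2\le N_i^2+Q_i$.

Put $\zeta_i^2=(N_i^2+Q_i)/(dN_i)$. With probability tending to one $\bar N\ge cd$. Then (12) gives, for units that are not bad,
$$
\gamma_{\ell i}\le(1+10s_i)(1+C\zeta_i/\ell).\tag{13}
$$

We now bound $Q_i(J)$. Let $h_i(J)=\sum_{j\in J}P_{ij}d_j$. Independence gives $\mathbb E_UQ_i(J)\le h_i(J)$. On the event $N_i<d_i/2$, we have $\|x\|_1\le2d_i$, and Cauchy–Schwarz gives
$$
Q_i(J)\le2d_i\sum_{j\in J}(A_{ij}+P_{ij})N_j^{(i)},
$$
where $N_j^{(i)}$ is the degree in $A^{(i)}$. By Harris's inequality, this event contributes at most $4d_ie^{-d_i/8}h_i(J)$ to the expectation. Splitting on this event, we get for $k=1,2$,
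$$
\mathbb E_U\sum_i\frac{Q_i(J)}{N_i^k}\le\frac C{d^k}\sum_ih_i(J)=\frac C{d^k}\sum_{j\in J}d_j^2.\tag{14}
$$
In particular, $\sum_i\zeta_i^2=O_p(n)$ and $\sum_i\zeta_i^2/N_i=O_p(n/d)$.

By (13), the $\gamma_{1i}^2$ of units that are not bad sum to $O_p(n)$. Markov's inequality gives (a). Bad units in $\mathcal I$ contribute $O_p(n\rho\cdot\rho^{-2/3})$ to $\sum_i\gamma_i^2$. Parts (b) and (c) now follow from (13).

For (d), it suffices to show that $\sum_i\zeta_i^2|y_i|=o_p(n)$. The part $N_i/d$ of $\zeta_i^2$ is handled by Cauchy–Schwarz. For the other part, take $J=\{j:d_j\le Kd\}$ and use $Q_i\le2Q_i(J)+2Q_i(J^c)$.

The matrix $(A^{(i)})^2$ is positive semidefinite with diagonal $N_j^{(i)}$. Expanding the fourth moment of $x$ therefore gives
$$
\mathbb E_UQ_i(J)^2\le\mathbb E_U\Big[3\Big(\sum_{j\in J}P_{ij}N_j^{(i)}\Big)^2+\sum_{j\in J}P_{ij}\big(N_j^{(i)}\big)^2\Big]\le CK^2d^2d_i^2 .
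$$
By Hölder's inequality, $Q_i(J)/(dN_i)$ has conditional $L^{3/2}$ norm at most $CK$. Its weighted sum against $|y_i|$ is thus $o_p(n)$ for fixed $K$.

By (14), the contribution of $J^c$ has conditional mean at most $C\sum_j(d_j/d)^21\{d_j>Kd\}$. By uniform integrability, this is an arbitrarily small multiple of $n$ in expectation when $K$ is large. ∎

### A.4 Proof of Lemma 4

Let $\mathbf G$ have entries $G(U_i,U_j)$ and zero diagonal. Bernstein's inequality, with a union bound over the $4^n$ pairs of sign vectors, gives $\|A-P\|_{\infty\to1}=o_p(nd)$, because $d\to\infty$. Dominated convergence gives $\sum_{ij}|P_{ij}/\rho-\mathbf G_{ij}|=o_p(n^2)$. Hence $\|A/\rho-\mathbf G\|_{\infty\to1}=o_p(n^2)$.

Consider the partition $\Pi^\circ$ that sorts the units by $U_i$ and cuts them into $L$ consecutive groups. Each group spans an interval of length $o_p(1)$, uniformly. Approximating $G$ in $L^1$ by continuous functions shows that $\|(I-\Pi^\circ)\mathbf G\|_{\infty\to1}=o_p(n^2)$. Minimality of $\Pi$ therefore gives $\|(I-\Pi)A\|_{\infty\to1}=o_p(nd)$. The same bound follows for $\rho\mathbf G$.

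Let $\mathcal H$ be the set of $\varphi\in L^1[0,1]$ with $\|(I-\Pi)(\varphi(U_i))_i\|_1=o_p(n)$. This set is closed in $L^1$. By the preceding bound and the law of large numbers, it contains $\int G(\cdot,t)h(t)\,dt$ for every bounded $h$. Hence it contains each $\psi_k$.

For any $y$, $\|(I-\Pi)y\|_1$ is at most twice the $\ell_1$ distance from $y$ to the cellwise constant vectors. So $\mathcal H$ contains every Lipschitz function of finitely many $\psi_k$. These functions are dense among the integrable functions of $\xi$. ∎

### A.5 Proofs of Theorem 2 and Proposition 1

*A smooth law near $\mathsf P$.* Fix a small $\epsilon>0$. With probability $\epsilon$, let $\tilde f$ be a constant drawn uniformly from $[-B,B]$. Otherwise let $\tilde f=(1-2\epsilon)f+\epsilon B\zeta$, where $\zeta$ is independent and has a $C^\infty$ density supported in $[-1,1]$. This law lies in $\mathcal N_{\delta/2}$ for small $\epsilon$.

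On $[-B,B]$, the density $p(y\mid w,x,\xi)$ of $\tilde f(w,x)$ given $\xi$ is at least $\epsilon/(2B)$. Each of its $y$-derivatives is bounded and Lipschitz in $x$, uniformly in $\xi$. In this subsection, $\mu_w$ and $\sigma_w^2$ refer to this law. They converge in $L^1$ to the original quantities as $\epsilon\to0$.

*Perturbations.* Define the Stein kernel
$$
\kappa(y)=\kappa(y;w,\xi)=\frac{1}{p(y\mid w,\pi,\xi)}\int_y^B(z-\mu_w(\xi))\,p(z\mid w,\pi,\xi)\,dz .
$$
It has bounded derivatives and vanishes at $\pm B$. Integration by parts gives $\mathbb E[\kappa(\tilde f(w,\pi))\mid\xi]=\sigma_w^2(\xi)$. For a function $a(w,x,\xi)$, set
$$
f^a(w,x)=\tilde f(w,x)+a(w,x,\xi)\,\kappa(\tilde f(w,x)).
$$
If $a$ has uniformly small $C^3$ norm in $x$, then $y\mapsto y+a\kappa(y)$ is a diffeomorphism of $[-B,B]$, and the law of $(U,f^a)$ lies in $\mathcal N_\delta$.

By a change of variables, the density of $f^a(w,x)$ is $p\,(1+a\psi+O(a^2))$ uniformly, where $\psi=-(\kappa p)'/p$. The score $\psi$ is bounded, has mean zero under $p$, and equals $y-\mu_w+O(|x-\pi|)$.

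Reveal $\mathcal F$ to the statistician, and put $\alpha_i=a(W_i,X_i,\xi_i)$. Given $\mathcal F$ and $W$, the outcomes are independent. So the Kullback–Leibler divergence between the two laws of the data is at most $C\,\mathbb E\sum_i\alpha_i^2$. If $\max_i|\alpha_i|\to0$ and $\sum_i\alpha_i^2=O_p(1)$, the log-likelihood ratio is
$$
\sum_i\alpha_i\psi_i-\frac12\sum_i\alpha_i^2\big\{\sigma_{W_i}^2(\xi_i)+O(|X_i-\pi|)\big\}+o_p(1).\tag{15}
$$

*Proof of Theorem 2.* We use the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) in the following form. Suppose the log-likelihood ratios are $h\Lambda_n-h^2\mathcal J/2+o_p(1)$, with $\Lambda_n\Rightarrow\mathcal N(0,\mathcal J)$ and $\mathcal J>0$. Then any statistics $T_n'$ and any constant $b$ satisfy
$$
\sup_{F\text{ finite}}\liminf_n\max_{h\in F}\mathbb E_h\mathcal L(T_n'-bh)\ge\mathbb E\mathcal L(\mathcal N(0,b^2/\mathcal J)).
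$$

Take $a=h\sqrt\rho\,g_K(x-\pi)$, where $g_K=\min\{g,K\}$. Lemma 2 gives $\rho\sum_i|X_i-\pi|^3=O_p(d^{-1/2})$, which also disposes of isolated units. Apply (4) with $b_i(w)=g_K^2\sigma_w^2(\xi_i)\,d/N_i$. Then (15) and Lindeberg's theorem give the required expansion, with $\mathcal J=v\,\mathbb E[g_K^2\sigma^2/g]$.

The estimand is linear in the $f_i$. Applying (1) to $(x-\pi)\kappa(\tilde f)$ shows that, under $f^a$,
$$
\bar\tau_{\rm IND}=\mathbb E_0[\bar\tau_{\rm IND}\mid\mathcal F]+h\sqrt\rho\,b+o_p(\sqrt\rho),\qquad b=\mathbb E[g_K\sigma^2].
$$
Here we used $n^{-1/2}=o(\sqrt\rho)$. Take $T_n'=(T_n-\mathbb E_0[\bar\tau_{\rm IND}\mid\mathcal F])/\sqrt\rho$. Since $g_K\le g$, we have $b^2/\mathcal J\ge b/v$. Letting $K\to\infty$ and $\epsilon\to0$ completes the proof. ∎

*Proof of Proposition 1.* Fix a sufficiently small $h>0$.

For (a), take $a=h(x-\pi)$. When $\rho=1$, we have $\mathbb E(X_i-\pi)^2\le C/n$, so the divergence is at most $Ch^2$. The two values of $\tau_{\rm IND}$ differ by $h\,\mathbb E\sigma^2>0$. Under both laws, $\bar\tau_{\rm IND}\to_p\tau_{\rm IND}$ by (1).

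For (b), take $a=hn^{-1/2}\sin(n^{1/6}(x-\pi))$. Its first three derivatives are bounded by $h$, and the divergence is again at most $Ch^2$. The values of $\tau_{\rm IND}$ differ by $hn^{-1/3}\mathbb E\sigma^2$.

In both cases, Pinsker's inequality bounds the total variation distance by $1/2$, and Le Cam's two-point argument applies. ∎

### A.6 Proof of Theorem 3

We use the notation of Section 2.3. Since $d\gg\sqrt n$, with probability tending to one $\min_iN_i\ge cd$.

Expand $Y_i$ to first order in $X_i-\pi$. The remainders average to $O_p(1/d)=o_p(n^{-1/2})$. Also $Z_if_i'(W_i,\pi)/v=\phi_i+c_iZ_i$, with $c_i$ bounded and free of $W$. The sum $\sum_ic_iZ_i(X_i-\pi)$ has conditional variance at most $C\sum_i1/N_i=o_p(n)$. Thus
$$
\frac1{nv}\sum_iZ_iY_i=\frac1n\sum_i\Big\{\frac{Z_if_i(W_i,\pi)}v+\phi_i(X_i-\pi)\Big\}+o_p(n^{-1/2}).
$$

Residuals sum to zero within each arm of each cell, which gives the identity
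$$
\sum_i\{\hat\mu_i(1)-\hat\mu_i(0)\}=\frac1v\sum_iZ_iY_i-\sum_iZ_i\Big\{\frac{\hat\mu_i(1)}\pi+\frac{\hat\mu_i(0)}{1-\pi}\Big\}.
$$
On the right, replacing $\hat\mu(w)$ by $\Pi\mu_w$ costs $o_p(\sqrt n)$, because their difference is cellwise constant and small. Replacing $\Pi\mu_w$ by $\mu_w$ costs $o_p(\sqrt n)$, by Lemma 4. Therefore
$$
\hat\tau_{\rm DIR}=\frac1n\sum_i\Big\{\mu_1(\xi_i)-\mu_0(\xi_i)+\frac{Z_i\epsilon_i}v\Big\}+\frac1n\sum_i(\phi_i-\hat\phi_i)(X_i-\pi)+o_p(n^{-1/2}).
$$
The first summands are i.i.d., with mean $\tau_{\rm DIR}$ and variance $V_{\rm DIR}$.

It remains to show that the second sum is $o_p(\sqrt n)$. Let $H_{ij}=A_{ij}/N_i$. For $y$ free of $W$, the sum $\sum_iy_i(X_i-\pi)$ has mean zero and variance $v\|H^\top y\|^2$. Put $\bar\phi_i=\mathbb E[\phi_i\mid\xi_i]$, and split $\phi-\hat\phi$ into three parts.

- For $y=\phi-\bar\phi$, conditional independence gives $\mathbb E[\|H^\top y\|^2\mid\mathcal F]\le C\sum_i1/N_i=o_p(n)$.
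- For $y=(I-\Pi)\bar\phi$, we have $\|H^\top y\|^2\le CK\|y\|_1+C\sum_kq_k^21\{q_k>K\}$ for every $K$. Here $q_k\le CN_k/d$, and $(N_k/d)^2$ is uniformly integrable by Section A.2. With Lemma 4, the bound is $o_p(n)$.
- The vector $\Pi\bar\phi-\hat\phi$ is cellwise constant. Apply Lemma 1 to the outcomes $1\{i\in\mathcal C\}Z_iY_i/v$. Together with (1) and Lemmas 2 and 3, it shows that the entries of this vector are small. Each cell sum of $X_i-\pi$ has variance at most $\|q\|^2=O_p(n)$.

This proves the central limit theorem.

For the lower bound, use Section A.5 with $a=hn^{-1/2}(w-\pi)/v$. At the same time, give $U$ the density $1+hn^{-1/2}(\mu_1-\mu_0-\tau_{\rm DIR})$. Adding the log-likelihood ratio of the positions to (15) gives local asymptotic normality, with $\mathcal J$ equal to $V_{\rm DIR}$ at the smooth law. The estimand moves by $hn^{-1/2}\mathcal J+O(1/n)$. Apply the minimax theorem with $b=\mathcal J$, and let $\epsilon\to0$. ∎

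### A.7 Proof of Theorem 4

Write $\mathcal R=\mathcal R(A)$. The argument is a modulus-of-continuity duality in the style of Donoho (1994).

*Upper bound.* Put $c_i(\Gamma)=(\Gamma A)_{ii}/N_i$. Duality of the nuclear and operator norms, followed by Sion's minimax theorem, gives
$$
\mathcal R=\max_{u\in[0,1]^n}\inf_\Gamma\Big\{\frac{\|\Gamma\|}{\sqrt n}+\frac1n\sum_iu_i(1-c_i(\Gamma))\Big\}=\inf_\Gamma\Big\{\frac{\|\Gamma\|}{\sqrt n}+\frac1n\sum_i(1-c_i(\Gamma))_+\Big\}.
$$
Choose $\Gamma$ with objective at most $2\mathcal R$. Shrink its rows so that all $c_i\in[0,1]$, which does not increase the objective. Then set its diagonal to zero, which preserves the $c_i$ and at most doubles $\|\Gamma\|$.

By Lemma 1 with $\gamma_i=1$, the estimator $Y^\top\Gamma Z/(nv)$ has bias at most $2B\mathcal R$. Its variance is at most $CB^2(\mathcal R^2+\|q\|^2/n^2)$, where we used $\|q\|^2\ge n$.

*Lower bound.* Let $u$ attain $\mathcal R$. Put $K=\operatorname{diag}(u)H$ and $\Sigma=\sqrt n(KK^\top)^{1/2}$, so that $\operatorname{tr}\Sigma\le n$. Draw $\zeta\sim\mathcal N(0,\Sigma)$, and consider the two priors
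$$
f_i^\pm(w,x)=\tfrac B4\{\zeta_i\pm u_i(x-\pi)\}.
$$
They have $\bar\tau_{\rm IND}=\pm B\mathcal R/4$. By Markov's inequality, each lies in $\mathcal B$ with probability at least $15/16$.

The outcomes are $Y=\frac B4(\zeta\pm KZ)$. The divergence between the two laws of $(W,Y)$ is therefore
$$
2v\operatorname{tr}(\Sigma^+KK^\top)=2v\|K\|_*/\sqrt n\le1/2 .
$$
By Pinsker's inequality, the two error probabilities of any test of the sign sum to at least $1/2$. Restricting the priors to $\mathcal B$ loses at most $1/8$. Hence every estimator errs by at least $B\mathcal R/4$, with probability at least $3/16$, at some member of $\mathcal B$. ∎
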